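\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}


\begin{document}

\title{\bf Non-relativity of Euclidean spaces and\\ bounded symmetric domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Huang and Yuan that a complex
Euclidean space and a bounded symmetric domain have no common K\"ahler
submanifold. The theory of Nash algebraic functions is replaced by the fact
that a regular function on a projective variety is constant.
\end{abstract}

\section{Introduction}

The local theory of holomorphic isometries goes back to Calabi \cite{C}, who
used the diastasis to turn an equation between K\"ahler metrics into an
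identity between their polarized potentials. Umehara \cite{U} showed by this
method that no K\"ahler manifold of positive dimension lies in two
finite dimensional complex space forms whose curvatures differ in sign. Di
Scala and Loi \cite{DL} gave the name \emph{relatives} to K\"ahler manifolds
with a common K\"ahler submanifold, and proved that a bounded domain with its
Bergman metric is never a relative of a projective manifold. Answering a
question of Di Scala, Huang and Yuan \cite{HY} then proved that a Euclidean
space is never a relative of a bounded symmetric domain.

The proof in \cite{HY} chooses a transcendence basis among the components of
the maps, writes the other components as Nash algebraic functions of this
basis, and extends the polarized identity to independent variables. It ends
with analytic continuation and a growth estimate based on Puiseux expansions.
The method was carried further by Cheng, Di Scala and Yuan \cite{CDY}, Cheng
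and Hao \cite{CH}, Loi and Mossa \cite{LM}, and Zhang and Ji \cite{ZJ}, so as
to cover indefinite space forms, homogeneous domains and Nash algebraic
potentials. The shortest earlier argument that we know is that of
\cite[Theorem 2.1]{LM}. It omits the first algebraicity lemma of \cite{HY},
but keeps the transcendence basis and the extension of the identity, and
quotes the growth estimate.

Let $\Omega_j\subset\CC^{m_j}$, $1\le j\le J$, be irreducible bounded
symmetric domains in their Harish-Chandra realizations, with Bergman kernels
$K_j$. We write $\omega_{\Omega_j}=\sqrt{-1}\,\partial\bar\partial\log
K_j(\xi,\bar\xi)$ for the Bergman metrics and
$\omega_{\CC^n}=\sqrt{-1}\,\partial\bar\partial|\zeta|^2$ for the Euclidean
metric. Other normalizations only rescale the constants $\mu_j$ below. The
purpose of this note is to prove the main theorem of \cite{HY} without any of
the steps just listed.

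\begin{theorem}[Huang--Yuan]\label{main}
Let $\mu_1,\dots,\mu_J$ be real numbers and let $D\subset\CC$ be open and
connected. If the holomorphic maps $F:D\to\CC^n$ and
$G=(G_1,\dots,G_J):D\to\Omega_1\times\cdots\times\Omega_J$ satisfy
\begin{equation}\label{isometry}
F^*\omega_{\CC^n}=\sum_{j=1}^J\mu_j\,G_j^*\omega_{\Omega_j}\quad\text{on }D,
\end{equation}
then $F$ is constant. If in addition every $\mu_j$ is positive, then $G$ is
constant as well.
\end{theorem}

Applying the theorem to a small holomorphic disc in a common submanifold
gives the following.

\begin{corollary}
A complex Euclidean space and a Hermitian symmetric space of noncompact type
have no common K\"ahler submanifold of positive dimension.
\end{corollary}

As in \cite{C} and \cite{HY}, we polarize and work with a first derivative of
the potential. The new step is Lemma \ref{finite}. It rests on the observation
that a logarithmic derivative $b'/b$ depends only on the class of $b$ in a
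projective space, which is compact. The lemma is close in spirit to the
results of Ax \cite{A} and Rosenlicht \cite{R} that separate logarithmic from
exact differentials, and to the finiteness of the set of cofactors of Darboux
polynomials of bounded degree (see \cite{MO}). Compactification and the maximum
principle also appear in recent work of Xiao \cite{X} on a different rigidity
problem for holomorphic isometries.

\section{Proof of Theorem \ref{main}}\label{proof}

We use two standard facts.
\begin{itemize}
\item[(a)] The function $Q_j(\xi,\bar\eta)=1/K_j(\xi,\bar\eta)$ is a polynomial
in $(\xi,\bar\eta)$. It is a positive multiple of a positive integer power of
the generic norm of $\Omega_j$ \cite{FK}.
\item[(b)] A regular function on a closed algebraic subset of a product of
projective spaces takes only finitely many values. Indeed, it is constant on
each of the finitely many irreducible components \cite[Theorem I.3.4(a)]{H}.
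In analytic terms, this is the maximum principle on a compact analytic set.
\end{itemize}

We may assume that $0\in D$. Write $F=(f_1,\dots,f_n)$, and set
$\bar f(w)=\overline{f(\bar w)}$ for any holomorphic map $f$. The functions
$$P_j(z,w)=Q_j\bigl(G_j(z),\bar G_j(w)\bigr)$$
are holomorphic near $(0,0)$ and positive at $(0,0)$. Choose a disc
$\Delta\subset D$ centered at $0$ such that they have no zeros on
$\Delta\times\Delta$, and put
\begin{equation}\label{v}
v_w(z)=-\sum_{j=1}^J\mu_j\,\frac{\partial_zP_j(z,w)}{P_j(z,w)},
\qquad z,w\in\Delta.
\end{equation}
Equation (\ref{isometry}) says that
\begin{equation}\label{polar}
\frac{\partial}{\partial w}\,v_w(z)=\sum_{i=1}^n f_i'(z)\,\bar f_i'(w)
\end{equation}
when $w=\bar z$. Both sides are holomorphic in $(z,w)$, so (\ref{polar}) holds
on all of $\Delta\times\Delta$. Integrating in $w$, we find
$$v_w=v_0+\sum_{i=1}^n\bigl(\bar f_i(w)-\bar f_i(0)\bigr)f_i'.$$
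Thus every $v_w$ lies in the finite dimensional space
$V=\operatorname{Span}_\CC\{v_0,f_1',\dots,f_n'\}$. By (a), the functions
$P_j(\cdot,w)$ also lie in one finite dimensional space $B$, namely the span of
the monomials of degree at most $\max_j\deg Q_j$ in the components of $G$.

\begin{lemma}\label{finite}
Let $B$ and $V$ be finite dimensional complex vector spaces of holomorphic
functions on a disc $\Delta$, and fix $\nu_1,\dots,\nu_J\in\CC$. Then only
finitely many elements of $V$ have the form $\sum_{j=1}^J\nu_j\,b_j'/b_j$ with
$b_1,\dots,b_J\in B\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $X\subset\PP(B)^J\times\PP(\CC\oplus V)$ be the set of points
$([b_1],\dots,[b_J],[t:v])$ such that
\begin{equation}\label{X}
v\,b_1\cdots b_J=t\sum_{j=1}^J\nu_j\,b_j'\prod_{k\ne j}b_k
\quad\text{on }\Delta.
\end{equation}
Evaluated at any point of $\Delta$, this equation is linear in each of
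$b_1,\dots,b_J$ and $(t,v)$. Hence $X$ is a closed algebraic subset.

No point of $X$ has $t=0$. For in that case $v\neq0$, and (\ref{X}) would say
that a product of nonzero holomorphic functions on $\Delta$ vanishes
identically. Therefore $v/t$ is a regular map from $X$ to $V$. By (b), applied
to its coordinates, this map has finite image. The image contains every element
described in the lemma, as one sees by taking $t=1$.
\end{proof}

By (\ref{v}) and Lemma \ref{finite}, there are only finitely many distinct
functions $v_w$. So for each $z$ the holomorphic function $w\mapsto v_w(z)$
takes finitely many values, and is constant. Setting $w=\bar z$ in
(\ref{polar}) now gives $\sum_i|f_i'(z)|^2=0$ on $\Delta$. Since $D$ is
connected, $F$ is constant.

Suppose finally that every $\mu_j$ is positive. Then the right side of
(\ref{isometry}) is a vanishing sum of semipositive forms, so each
$G_j^*\omega_{\Omega_j}$ vanishes. As $\omega_{\Omega_j}$ is positive definite,
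$G_j'\equiv0$ and $G$ is constant. This proves Theorem \ref{main}. \qed

\section{Further remarks}

Nothing in this section is needed for Theorem \ref{main}. Let $\mathcal A$ be
the ring of functions on $\Delta\times\Delta$ that are finite sums
$\sum_k a_k(z)c_k(w)$ with $a_k,c_k$ holomorphic. It is a polarized form of the
Umehara algebra (see \cite{CDY}). The argument of Section \ref{proof} proves
the following statement.

\begin{theorem}\label{general}
Let $H,P_1,\dots,P_J\in\mathcal A$, where the $P_j$ have no zeros, and let
$\nu_1,\dots,\nu_J\in\CC$. If
$\partial_z\partial_wH=\sum_j\nu_j\,\partial_z\partial_w\log P_j$, then
$\partial_z\partial_wH\equiv0$.
\end{theorem}

\begin{proof}
Put $h=\sum_j\nu_j\,\partial_zP_j/P_j$. Integration in $w$ gives
$$h(z,w)=h(z,0)+\partial_zH(z,w)-\partial_zH(z,0),$$
so $h\in\mathcal A$. Hence the functions $h(\cdot,w)$, like the functions
$P_j(\cdot,w)$, span a finite dimensional space. By Lemma \ref{finite} there are
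only finitely many distinct $h(\cdot,w)$. Thus
$\partial_z\partial_wH=\partial_wh=0$.
\end{proof}

For example, one may add to the right side of (\ref{isometry}) any real linear
combination of pullbacks of Fubini--Study metrics, and $F$ is still constant.
Each new term has a local potential $\log\sum_i|\ell_i|^2$ with $\ell_i$
holomorphic, and $\sum_i\ell_i(z)\bar\ell_i(w)\in\mathcal A$. This recovers
\cite[Theorem 3.1]{HY}.

We close by showing that even fact (b) can be replaced by linear algebra. For
$A\in\mathcal A$, write $A_z=A(z,\cdot)$ and let $[A]$ be the span of all the
$A_z$. This space is finite dimensional, hence closed under pointwise limits,
and so $[\partial_zA]\subset[A]$. The product of two spaces of functions means
the span of the products of their elements, and $[A]^0=\CC$. The next lemma is
a version of the classical Dedekind--Mertens lemma (see \cite{ES}).

\begin{lemma}\label{DM}
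If $A,C\in\mathcal A$ and $r>\dim[C]$, then
$[A]^r[C]\subset[A]^{r-1}[AC]$.
\end{lemma}

\begin{proof}
For a dense set of $(z_1,\dots,z_r)\in\Delta^r$ the functions
$C_{z_1},\dots,C_{z_r}$ span $[C]$, since this is ensured by the nonvanishing of
a holomorphic determinant that is not identically zero. For every $k$,
$$A_{z_1}\cdots A_{z_r}C_{z_k}=(AC)_{z_k}\prod_{l\ne k}A_{z_l}\in[A]^{r-1}[AC].$$
So $A_{z_1}\cdots A_{z_r}[C]\subset[A]^{r-1}[AC]$ for a dense set of tuples, and
by continuity for all tuples.
\end{proof}

Now take $h\in\mathcal A$ as in the proof of Theorem \ref{general}, and let
$E=[P_1]\cdots[P_J]$. For large $r$, apply Lemma \ref{DM} with $A=P_j$ and
$C=hP_1\cdots P_{j-1}$ for $j=1,\dots,J$ in turn. This gives
$$E^r[h]\subset E^{r-1}[hP_1\cdots P_J]\subset E^r,$$
where the last inclusion holds because
$hP_1\cdots P_J=\sum_j\nu_j\,\partial_zP_j\prod_{k\ne j}P_k$. Multiplication by
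$h_z$ therefore preserves the nonzero finite dimensional space $E^r$, and has an
eigenvector there. An eigenvector is a nonzero holomorphic function $e$ with
$(h_z-\lambda)e=0$, so $h_z$ is the constant $\lambda$. Again
$\partial_wh=0$.

\end{document}
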